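\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\mcj{\mathcal J}
\def\mce{\mathcal E}
\def\mcv{\mathcal V}
\def\mcb{\mathcal B}
\def\mcp{\mathcal P}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\spec{\operatorname{spec}}

\title{On complexified boundaries at fixed frequency, constriction curves and monotonicity of the phase-lock areas in a model of Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the phase-lock areas of the overdamped Josephson junction. Glutsyuk and Netay proved that the union of their boundaries, taken over all frequencies, complexifies to four irreducible surfaces. We prove that irreducibility holds at each single frequency: for every nonzero complex frequency the complexified boundaries are exactly four irreducible curves, and every other level curve of the trace of the monodromy is irreducible. We deduce that the four surfaces exhaust the locus of parabolic or trivial monodromy, and we show that every complex constriction curve is irreducible. This answers three questions of Glutsyuk and Netay. We also prove their Monotonicity Conjecture in full, and the conjecture of Bibilo and Glutsyuk that each real constriction curve is a graph over the frequency axis.
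\end{abstract}

\tableofcontents

\section{Introduction and main results}

Our subject is the model of an overdamped Josephson junction
\begin{equation}\label{jos}
\frac{d\varphi}{dt}=-\sin\varphi+B+A\cos\omega t .
\end{equation}
For a given $\omega>0$, the boundaries of its phase-lock areas are countably many analytic curves in $\rr^2_{(B,A)}$. As $\omega$ varies, they sweep out countably many surfaces. Glutsyuk and Netay \cite[theorem 1.22]{GN} showed that the complexification of these surfaces has four irreducible components. Their proof passes from one surface to another through small values of $\omega$, so it does not apply to a single phase-lock area portrait.

Subsection 1.1 fixes the notation. In Subsection 1.2 we state the irreducibility theorem for every fixed frequency and answer Questions 4 and 5 of \cite{GN}. Subsection 1.3 concerns constrictions and settles Question 1 and Conjecture 5.3 of \cite{GN}. Subsection 1.4 contains the solution of the Monotonicity Conjecture. The proofs are given in Sections 2, 3 and 4 respectively.

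\subsection{The model and its transfer matrix}

Set
\[
\tau=\omega t,\quad \theta=\varphi+\frac\pi2,\quad l=\frac B\omega,\quad \mu=\frac A{2\omega},\quad r=\frac1{2\omega},\quad R=r^2 .
\]
Equation \eqref{jos} becomes $\dot\theta=2r\cos\theta+l+2\mu\cos\tau$. This is the equation satisfied by $\theta=2\arg(x+iy)$ when
\begin{equation}\label{lin}
\dot x=(r-q)y,\qquad \dot y=(r+q)x,\qquad q=\frac l2+\mu\cos\tau .
\end{equation}
Let $T$ and $M$ be the transfer matrices of \eqref{lin} from $\tau=0$ to $\tau=\pi$ and to $\tau=2\pi$. They are unimodular and entire in $(l,\mu,r)\in\cc^3$. The symmetry $(x,y,\tau)\mapsto(x,-y,-\tau)$ gives
\begin{equation}\label{TM}
T=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad
M=\begin{pmatrix}\Delta&2bd\\2ac&\Delta\end{pmatrix},\quad
\Delta=1+2bc=2ad-1 .
\end{equation}
The substitution $(x,y)\mapsto(y,-x)$ shows that
\begin{equation}\label{sym}
r\mapsto-r\quad\text{sends}\quad(a,b,c,d)\quad\text{to}\quad(d,-c,-b,a).
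\end{equation}
Hence $\Delta$ is an entire function of $(l,\mu,R)$.

For real parameters, the rotation number $\rho=\lim_{\tau\to\infty}\theta(\tau)/\tau$ is continuous and non-decreasing in $l$. If $|\Delta|\le1$, then $\Delta=\cos\pi\rho$. If $|\Delta|>1$, then $\rho$ is a locally constant integer. The {\it phase-lock areas} are the sets $L_s=\{\rho=s\}$, $s\in\zz$, see \cite{BKT}. The line $\Lambda_s=\{l=s\}$ is the {\it axis} of $L_s$.

Let $\theta_\pm$ be the solutions with $\theta_+(0)=\pi$ and $\theta_-(0)=0$, and set
\[
h_{s,\pm}(l,\mu,r)=\theta_\pm(\pi)-\theta_\pm(0)-\pi s .
\]
For fixed $r>0$ the boundary of $L_s$ consists of the two curves $\partial L_{s,\pm}=\{h_{s,\pm}=0\}$, see \cite{KR} and \cite[subsection 1.4, proposition 2.4]{GN}. Since $\partial_lh_{s,\pm}>0$, they are analytic graphs $l=l_{s,\pm}(\mu,r)$, and $\rho>s$ implies $h_{s,\pm}>0$. The entries $b,d,c,a$ are positive multiples of the cosine and the sine of $\theta_+(\pi)/2$ and of the sine and the cosine of $\theta_-(\pi)/2$, in this order. So the entry that vanishes on $\partial L_{s,\pm}$ is as follows:
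\begin{equation}\label{tab}
\begin{array}{c|cc}
&s\text{ even}&s\text{ odd}\\\hline
\partial L_{s,+}&b&d\\
\partial L_{s,-}&c&a
\end{array}
\end{equation}

\subsection{Complexified boundaries at fixed frequency}

\begin{theorem}\label{t1}
Fix any $r\in\cc\setminus\{0\}$.

1) The zero sets of $a,b,c,d$ in $\cc^2_{(l,\mu)}$ are four distinct irreducible curves.

2) For every $\delta\in\cc\setminus\{\pm1\}$ the curve $\{\Delta=\delta\}\subset\cc^2_{(l,\mu)}$ is irreducible.
\end{theorem}

Neither restriction can be removed. For $r=0$ each of these curves is an infinite union of lines. For $\delta=\pm1$ the level curve has exactly two components, by 1) and \eqref{TM}.

An analytic set that contains an arc of an irreducible curve contains the whole curve. This gives the following corollary.

\begin{corollary}
For every $\omega>0$, the smallest analytic subset of $\cc^2_{(B,A)}$ containing the boundaries of all the phase-lock areas has exactly four irreducible components. The complexification of any arc of $\partial L_{s,\pm}$ contains $\partial L_{s',\pm}$ for all $s'\equiv s\pmod 2$. For $\rho_0\notin\zz$, the complexification of any arc of $\{\rho=\rho_0\}$ contains all the curves $\{\rho=\pm\rho_0+2k\}$, $k\in\zz$.
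\end{corollary}

In \cite{GN}, $\Sigma_\pm$ is the set of complex parameters for which the projectivized monodromy fixes the point $e^{i\varphi}=\pm i$. Thus $\Sigma_+=\{bd=0\}$ and $\Sigma_-=\{ac=0\}$. The four surfaces found in \cite{GN} are components of $\Sigma_+\cup\Sigma_-$, and Question 4 there asks whether there are others. Question 5 is its counterpart for the double confluent Heun equation
\begin{equation}\label{heun}
z^2E''+((l+1)z+\mu(1-z^2))E'+(\lambda-\mu(l+1)z)E=0,\qquad\lambda=R-\mu^2 .
\end{equation}

\begin{theorem}\label{t2}
The zero sets of $a,b,c,d$ in $\cc^3_{(l,\mu,r)}$ are irreducible. Hence in the domain $\{r\ne0\}$ each $\Sigma_\pm$ has exactly two irreducible components: the complexified unions of the curves $\partial L_{s,\pm}$ with even and with odd $s$.

The set of $(l,\lambda,\mu)\in\cc^3$ for which the monodromy of \eqref{heun} has a multiple eigenvalue has exactly two irreducible components.
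\end{theorem}

The plane $r=0$ corresponds to no frequency. It must be left out in the coordinates $(B,A,r)$ of \cite{GN}, because $l=\mu=0$ and $M=\mathrm{Id}$ on all of it.

\subsection{Complex and real constriction curves}

For $l\in\zz$ the {\it complex constriction curve} is
\[
C_l=\{(\mu,r)\in\cc^2:\ \mu r\ne0,\ M=\pm\mathrm{Id}\}.
\]
Its real points are the {\it constrictions} on the axis $\Lambda_l$. Because of the symmetry $(x,y,l,\mu)\mapsto(y,x,-l,-\mu)$, it is enough to treat $l\ge0$. Let $j_{l,k}$ be the $k$-th positive zero of the Bessel function $J_l$.

\begin{theorem}\label{t3}
Let $l\in\zz_{\ge0}$.

1) The curve $C_l$ is irreducible.

2) Its real points with $\mu,r>0$ form disjoint graphs $\mu=\mu_{l,k}(r)$, $k\in\nn$. Each $\mu_{l,k}$ is analytic on $[0,\infty)$, with $\mu_{l,k}(0)=j_{l,k}/2$ and $\mu_{l,k}'(r)>0$ for $r>0$. The projection of $C_l$ to the frequency axis has no real critical points.
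\end{theorem}

Statement 1) answers Question 1 of \cite{GN}. Statement 2) proves \cite[conjecture 5.3]{GN} and the conjecture that each real constriction curve projects bijectively onto the frequency axis, see \cite[conjecture 6.8]{BiG} and \cite[conjectures 1.6, 1.7]{G23}.

\subsection{The Monotonicity Conjecture}

Let $l\in\nn$, $s\ge0$ and $\mu_0,r_0>0$. A point $(l,\mu_0)$ of $\partial L_{s,\pm}$ is a {\it left-moving tangency} for $r=r_0$ if two conditions hold \cite[definition 1.23]{GN}:
\begin{itemize}
\item for $r=r_0$ the curve is tangent to $\Lambda_l$ at this point and lies locally on its right;
\item for $r<r_0$ close to $r_0$ the curve misses $\Lambda_l$ near this point.
\end{itemize}
The Monotonicity Conjecture \cite[conjecture 1.24]{GN} asserts that there are no such points. It was proved in \cite[theorem 1.30]{GN} for the points with $s\equiv l\pmod2$, $s\ne l$, that are not constrictions.

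For $s\in\nn$, let $\mcp_s$ be the point of $\Lambda_s\cap\partial L_s$ with $\mu>0$ that is not a constriction. Its existence and uniqueness are part of statement 2) below.

\begin{theorem}\label{t4}
Let $\mu,r>0$ and $s\in\zz_{\ge0}$.

1) If $l_{s,\pm}(\mu,r)\ge s+1$, then $\partial_rl_{s,\pm}(\mu,r)>0$.

2) Let $s\ge1$. The point $\mcp_s$ is given by an equation $r=r_s(\mu)$, where $r_s$ is an increasing analytic diffeomorphism of $(0,\infty)$. If $r>r_s(\mu)$, then $\partial_rl_{s,\pm}(\mu,r)>0$.

3) The Monotonicity Conjecture is true.
\end{theorem}

Statement 2) says that as $\omega$ decreases, $\mcp_s$ rises and the part of $L_s$ between it and the line $\mu=0$ moves to the right. This is conjectural statement C3) in the introduction of \cite{GN}.

\subsection{Historical remarks}

The linearization of \eqref{jos} is old, see \cite{RP}. The relation of constrictions to entire solutions of \eqref{heun} is due to Buchstaber, Tertychnyi and Glutsyuk \cite{BT15,BG}. The spectral curves were introduced in \cite{BT13} and shown to be irreducible in \cite{GN}. Their genus was found in \cite{G24}.

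Bibilo and Glutsyuk \cite{BiG} used isomonodromic deformations to prove that the constrictions of $L_s$ lie on $\Lambda_s$ and form smooth curves. Glutsyuk \cite{G23} proved that exactly one such curve lands at each Bessel zero, and left open whether further curves exist. For recent work on the limit $\omega\to0$, see \cite{G26}.

For real $\mu$, the asymptotics in Section 2 is the Bessel asymptotics of Klimenko and Romaskevich \cite{KR}. We need it at a logarithmic distance from the real axis, where the boundary curves branch into one another. Locating branch points of eigenvalues by complex asymptotics is an idea that goes back to Bender and Wu \cite{BW}. Irreducibility for Mathieu's equation is due to Sch\"afke \cite{MSW}; see also \cite{DM,EG}. Step 1 in Subsection 3.2 follows his trace argument.

The three-term recurrence used in \cite{BT15} is the one for the Taylor coefficients of $E$. Its off-diagonal products are negative for real $\mu$. We pass to $e^{-\mu z}E$, which makes them positive. The resulting self-adjoint Jacobi matrix is the main tool in Sections 3 and 4. Lemma \ref{ray}(a) below overlaps with results of \cite{G19,BiG}; we include a short proof.

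\section{Complexified boundaries. Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Asymptotics of the transfer matrix}

Set $\psi(\tau)=l\tau+2\mu\sin\tau$. Let $\eta=\eta(l,\mu)\le\pi$ be the least number such that
\[
\Big|\int_Je^{\pm i\psi}d\tau\Big|\le\eta\max_J|e^{\pm i\psi}|\qquad\text{for all segments }J\subset[0,\pi].
\]

\begin{lemma}\label{vdc}
(a) $\eta\to0$ as $l\to\infty$, uniformly for bounded $\mu$.

(b) $\eta\to0$ as $\mu\to+\infty$ along $\rr$, uniformly in $l\in\cc$.

(c) $\eta=O((\re\mu)^{-1/2})$ as $\re\mu\to+\infty$, uniformly for bounded $l$.
\end{lemma}

\begin{proof}
For (a), integrate by parts. For (b) and (c), note that $\im\psi'$ is monotone on $[0,\pi]$, so $|e^{\pm i\psi}|$ has at most two intervals of monotonicity. By the second mean value theorem it suffices to estimate $\int_Je^{\pm i\re\psi}d\tau$.

Van der Corput's lemma bounds this integral by $O(\kappa^{-1/k})$ if $|\re\psi^{(k)}|\ge\kappa$ on $J$. For $k=1$ it also requires $\re\psi'$ to be monotone, which holds here. Apply it with $k=2$ on $[\frac\pi4,\frac{3\pi}4]$. On the two remaining segments take $k=3$ for (b) and $k=1$ for (c). In each case one can take $\kappa=\re\mu$.
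\end{proof}

Let $F$ be one of the five functions in the table below, where $\delta\neq\pm1$. The function $F_0$ is the restriction of $F$ to $r=0$, and all its zeros are simple.
\[
\begin{array}{c|ccccc}
F&a&b&c&d&\Delta-\delta\\\hline
F_0&\cos\frac{\pi l}2&-\sin\frac{\pi l}2&\sin\frac{\pi l}2&\cos\frac{\pi l}2&\cos\pi l-\delta\\
\gamma&i&1&1&-i&2\\
m&1&1&1&1&2
\end{array}
\]
Set
\[
\mce=\exp\Big(\frac\pi2|\im l|+2|\im\mu|\Big),\qquad
w(\mu)=\frac r2\sqrt{\frac\pi\mu}\;e^{-2i\mu+i\pi/4}.
\]

\begin{lemma}\label{asy}
For bounded $r$ one has $F-F_0=O(\eta\mce^m)$, uniformly in $(l,\mu)\in\cc^2$. For fixed $r$ and $K$,
\begin{equation}\label{lim}
F(l,\mu)=F_0(l)+\gamma\,w(\mu)^m+o(1)\qquad\text{as }\re\mu\to+\infty,
\end{equation}
uniformly in the region $|l|\le K$, $0\le\im\mu\le\frac14\log\re\mu+K$.
\end{lemma}

\begin{proof}
In the variables $p=x+iy$ and $\tilde p=x-iy$, system \eqref{lin} reads
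\begin{equation}\label{pp}
\dot p=iqp+ir\tilde p,\qquad \dot{\tilde p}=-iq\tilde p-irp .
\end{equation}
Expand its transfer matrix over $[0,\pi]$ in powers of $r$. Up to factors $\pm1,\pm i$, the nonzero entries of the coefficient of $r^n$ are
\[
I_n^\pm=\int_{0<\tau_1<\dots<\tau_n<\pi}\exp\Big(\pm i\Big[\sum_{j=1}^n(-1)^{j-1}\psi(\tau_j)+(-1)^n\frac{\pi l}2\Big]\Big)d\tau_1\dots d\tau_n .
\]
The bracket equals $\int_0^\pi\varepsilon q\,d\tau$, where $\varepsilon=\pm1$ changes sign at each $\tau_j$. So the integrand has modulus at most $\mce$. Integrating first in $\tau_1$, or first in $\tau_1$ and $\tau_3$, we obtain
\begin{equation}\label{In}
|I_n^\pm|\le\frac{\eta\,\mce\,\pi^{n-1}}{(n-1)!}\quad(n\ge1),\qquad
|I_n^\pm|\le\frac{\eta^2\mce\,\pi^{n-2}}{(n-2)!}\quad(n\ge3).
\end{equation}
The first bound and \eqref{TM} give the first statement.

Now consider the region in \eqref{lim}. There $\eta\to0$, while $w$ and $\eta\mce$ are bounded. By the second bound in \eqref{In}, the terms with $n\ge3$ add up to $o(1)$.

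The function $e^{i\psi}$ is bounded in this region, so $I_1^+=O(\eta)$. In $I_2^\pm$ one of the two variables enters through $e^{i\psi}$. Integrating in that variable first gives
\[
I_2^\pm=O\Big(\eta\int_0^\pi e^{2\im\mu\sin\tau}d\tau\Big)=O\big(\eta\mce(1+\im\mu)^{-1/2}\big)=o(1).
\]
For the last equality, note that $\eta\mce\to0$ if $\im\mu\le\frac18\log\re\mu$, and that $\im\mu\to\infty$ otherwise.

It remains to evaluate $I_1^-$. We use the contour integral for the Hankel function,
\[
H^{(2)}_{-l}(2\mu)=-\frac1{\pi i}\int_{-\infty}^{\infty-\pi i}e^{2\mu\sinh t+lt}dt ,
\]
along two horizontal rays joined by the segment $[0,-\pi i]$. The rays contribute $O(1/\re\mu)$. Hankel's asymptotic formula then gives
\[
I_1^-=e^{i\pi l/2}\int_0^\pi e^{-i\psi}d\tau=\pi e^{i\pi l/2}H^{(2)}_{-l}(2\mu)+o(1)=\sqrt{\frac\pi\mu}\,e^{-2i\mu+i\pi/4}+o(1).
\]
This term enters the upper right entry with coefficient $ir$. So the transfer matrix of \eqref{pp} is
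\[
\begin{pmatrix}e^{i\pi l/2}&2iw\\0&e^{-i\pi l/2}\end{pmatrix}+o(1).
\]
Returning to $(x,y)$ gives \eqref{lim} for $a,b,c,d$. The formula $\Delta=1+2bc$ gives it for $\Delta-\delta$.
\end{proof}

\subsection{Joining the sheets. Proof of Theorem \ref{t1}}

\begin{lemma}\label{cov}
Let $X\subset\cc\times\cc^n$ be an analytic hypersurface. Suppose that for every ball $D\subset\cc^n$ there are arbitrarily large $\varrho$ such that $X$ misses $\{|\zeta|=\varrho\}\times D$. Then each irreducible component $Z$ of $X$ projects onto $\cc^n$.
\end{lemma}

\begin{proof}
The projection $Z\cap(\{|\zeta|<\varrho\}\times D)\to D$ is proper and has finite fibers. For $D$ and $\varrho$ large its source is non-empty, so it is a finite branched covering of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
{\it Step 1. Every component contains a sheet.} Surround the zeros of $F_0$ by disjoint discs of the same small radius. Outside these discs, $|F_0(l)|\ge\mathrm{const}\cdot e^{m\pi|\im l|/2}$ with a positive constant. Since the zeros lie on at most two arithmetic progressions, there are arbitrarily large circles $|l|=\varrho$ that avoid the discs. By Lemmas \ref{vdc}(a) and \ref{asy}, Lemma \ref{cov} applies to $\{F=0\}$.

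By Lemmas \ref{vdc}(b), \ref{asy} and Rouch\'e's theorem, there is $\mu_*$ with the following property. For real $\mu\ge\mu_*$, the function $F(\cdot,\mu)$ has one simple zero in each disc and no other zeros. The zero in the disc around $\zeta$ traces an arc, which we call the {\it sheet} of $\zeta$. This arc lies in the regular part of $\{F=0\}$, hence in exactly one component. By Lemma \ref{cov}, each component contains a sheet.

\smallskip
{\it Step 2. Any two sheets lie in the same component.} Join two distinct zeros of $F_0$ by a polygonal path $l(t)$, $0\le t\le1$. Choose it to avoid the zeros of $F_0'$ and, for $0<t<1$, those of $F_0$. Write
\[
-F_0(l(t))/\gamma=e^{m\chi(t)},\qquad 0<t<1,
\]
with $\chi$ continuous. At both ends $\re\chi\to-\infty$, and $\im\chi$ has a finite limit.

Since $r\ne0$, we can write $w(\mu)=e^{\chi_0}\mu^{-1/2}e^{-2i\mu}$ with a constant $\chi_0$. For $N\in\nn$ set
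\[
\mu_N(t)=\pi N-\tfrac12\im(\chi(t)-\chi_0)+i\max\Big\{0,\ \tfrac12\re(\chi(t)-\chi_0)+\tfrac14\log\pi N\Big\}.
\]
This path extends continuously to $[0,1]$ and has real endpoints. It lies in the region of \eqref{lim} for some $K$ independent of $N$.

Where $\im\mu_N>0$, one has $w(\mu_N)=e^{\chi}(\pi N/\mu_N)^{1/2}$. Elsewhere both $w(\mu_N)$ and $e^\chi$ are $O(N^{-1/2})$. So $w(\mu_N(t))-e^{\chi(t)}\to0$ uniformly in $t$, and \eqref{lim} yields
\[
F(l,\mu_N(t))\longrightarrow F_0(l)-F_0(l(t))\qquad\text{as }N\to\infty,
\]
uniformly in $t\in[0,1]$ and in bounded $l$.

The limit has a simple zero at $l(t)$. By compactness and Rouch\'e's theorem, for large $N$ the function $F(\cdot,\mu_N(t))$ has exactly one zero $l_N(t)$ in a fixed small disc centered at $l(t)$. This zero is simple and continuous in $t$. The path $(l_N(t),\mu_N(t))$ therefore joins the two sheets inside the regular part of $\{F=0\}$. Together with Step 1, this proves irreducibility.

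\smallskip
{\it Step 3. The four curves are distinct.} The sets $\{ad=0\}$ and $\{bc=0\}$ are disjoint, since $ad-bc=1$. By \eqref{lim},
\[
b+c=2w+o(1),\qquad a-d=2iw+o(1).
\]
At $t=\frac12$ on the paths of Step 2, $w$ tends to a nonzero limit. So $c$ does not vanish on all of $\{b=0\}$, and $d$ does not vanish on all of $\{a=0\}$.
\end{proof}

\subsection{The parabolic locus. Proof of Theorem \ref{t2}}

Let $F$ be an entry of $T$. The estimate in Step 1 is uniform for bounded $(\mu,r)$, so Lemma \ref{cov} applies to the surface $\{F=0\}\subset\cc^3$. Each of its components thus meets the plane $r=1$, and the intersection is a curve. By Theorem \ref{t1} this curve is the whole slice $\{F=0,\ r=1\}$. The slice contains points with $\partial_lF\ne0$, and only one component passes through such a point. Hence the surface is irreducible.

It stays irreducible after removal of the plane $r=0$. Outside that plane, $(B,A,r)$ and $(l,\mu,r)$ are biholomorphically equivalent coordinates. The statement on $\Sigma_\pm$ now follows from \eqref{tab}.

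For $r\ne0$, the monodromy of \eqref{heun} is conjugate to $e^{-i\pi l}M$; see \eqref{uv} below. By continuity, it has trace $2e^{-i\pi l}\Delta$ and determinant $e^{-2\pi il}$ for all parameters. So it has a multiple eigenvalue exactly when $\Delta=\pm1$. By \eqref{TM} and \eqref{sym}, the sets $\{\Delta=1\}$ and $\{\Delta=-1\}$ in $\cc^3_{(l,\lambda,\mu)}$ are the images of $\{b=0\}$ and $\{a=0\}$ under the finite map $(l,\mu,r)\mapsto(l,r^2-\mu^2,\mu)$. They are therefore irreducible, and they are disjoint. \qed

\section{Constriction curves. Proof of Theorem \ref{t3}}

\subsection{A self-adjoint Jacobi matrix and the real constrictions}

Set $z=e^{i\tau}$ and
\[
W=z^le^{\mu(z-1/z)},\qquad v=W^{-1/2}p,\qquad u=iW^{-1/2}\tilde p .
\]
System \eqref{pp} becomes
\begin{equation}\label{uv}
zv'=-iru,\qquad zu'+\big(l+\mu(z+z^{-1})\big)u=-irv .
\end{equation}
Its monodromy is conjugate to $e^{-i\pi l}M$. For $r\ne0$ it is equivalent to \eqref{heun} via $E=e^{\mu z}v$. We use the following known criterion, see \cite[theorem 4.10]{BG} and \cite[proof of proposition 5.2]{GN}.

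\smallskip\noindent
{\bf (K1)} {\it Let $l\in\zz_{\ge0}$ and $\mu,r\in\cc\setminus\{0\}$. Then $M=\pm\mathrm{Id}$ if and only if \eqref{heun}, or equivalently \eqref{uv}, has a nonzero entire solution.}
\smallskip

For $l\in\rr$, define an operator on $\ell^2(\nn)$ with domain $\{\phi:\sum n^4|\phi_n|^2<\infty\}$ by
\[
(\mcj_l(\mu)\phi)_n=-n(n+l)\phi_n-\mu\sqrt{n(n-1)}\,\phi_{n-1}-\mu\sqrt{n(n+1)}\,\phi_{n+1}.
\]
It is a relatively compact perturbation of $\operatorname{diag}(-n^2)$. So it has compact resolvent, depends holomorphically on the parameters, and is self-adjoint for real $\mu$, see \cite[chapter VII]{Kato}. Conjugation by $\operatorname{diag}((-1)^n)$ changes the sign of $\mu$.

\begin{lemma}\label{jac}
Let $l\in\rr$, $\mu\in\cc$ and $R\ne0$.

1) System \eqref{uv} has a nonzero entire solution if and only if $R\in\spec\mcj_l(\mu)$.

2) One has $\Delta=\cos\pi l$ if and only if $R\in\spec\mcj_l(\mu)\cup\spec\mcj_{-l}(\mu)$.
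\end{lemma}

\begin{proof}
The equality $\Delta=\cos\pi l$ means that \eqref{uv} has a nonzero solution that is single-valued on $\cc^*$. Write $u=\sum_{n\in\zz}u_nz^n$. The second equation in \eqref{uv} determines $v$, and the first then reads
\begin{equation}\label{rec}
-n\big[(n+l)u_n+\mu(u_{n-1}+u_{n+1})\big]=Ru_n,\qquad n\in\zz .
\end{equation}
For $n=0$ this says $u_0=0$, so the equations with $n>0$ and with $n<0$ decouple. The former are the eigenvalue equation of $\mcj_l(\mu)$ for $\phi_n=u_n/\sqrt n$. The latter are that of $\mcj_{-l}(-\mu)$ for $\phi_n=u_{-n}/\sqrt n$.

Conversely, an eigenvector of either operator gives a bounded solution of the corresponding half of \eqref{rec}. For large $|n|$ it satisfies $|u_n|\le C|n|^{-1}(|u_{n-1}|+|u_{n+1}|)$. Hence it decays faster than any geometric progression, and the series converges. If $u_n=0$ for all $n\le0$, then both $u$ and $v$ are entire.
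\end{proof}

For real $\mu$, let $R_1(l,\mu)\ge R_2(l,\mu)\ge\dots$ be the eigenvalues of $\mcj_l(\mu)$. If $\mu\ne0$ or $l\ge0$, they are simple and hence analytic. With $\phi$ a real unit eigenvector,
\begin{equation}\label{der}
\partial_lR_k=-\sum n\phi_n^2<0,\qquad \mu\,\partial_\mu R_k=R_k+\sum n(n+l)\phi_n^2 .
\end{equation}

For the rest of this section we fix $l\in\zz_{\ge0}$ and write $R_k(\mu)$. Second order perturbation theory gives
\begin{equation}\label{small}
R_k(\mu)=-k(k+l)+\frac{2k(k+l)}{(2k+l)^2-1}\,\mu^2+O(\mu^4).
\end{equation}
The coefficient of $\mu^2$ is at most $\frac23$, since $4k(k+l)\le(2k+l)^2$ and $2k+l\ge2$. Moreover,
\begin{equation}\label{large}
R_k(\mu)/\mu^2\to1\qquad\text{as }\mu\to+\infty .
\end{equation}
Indeed, the quadratic form of $\mcj_l(\mu)$ is at most $\sum(2\mu n-n^2)\phi_n^2\le\mu^2\|\phi\|^2$. For the lower bound, apply the min-max principle to $k$ vectors equal to $(-1)^n$ on non-adjacent blocks of $[\sqrt\mu]$ consecutive indices $n=\mu+O(\sqrt\mu)$.

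Finally, for $R=0$ and $\mu\ne0$, the decaying solutions of \eqref{rec} with $n\ge1$ are the multiples of $(-1)^nJ_{n+l}(2\mu)$. Thus
\begin{equation}\label{bes}
0\in\spec\mcj_l(\mu)\iff J_l(2\mu)=0\qquad(\mu\neq0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}, statement 2)]
By (K1) and Lemma \ref{jac}, the real constrictions are the solutions of $r^2=R_k(\mu)$, $k\in\nn$. By \eqref{der}, $R_k'(\mu)>0$ whenever $\mu>0$ and $R_k(\mu)\ge0$.

Together with \eqref{small} and \eqref{large}, this shows that $R_k$ has exactly one positive zero. These zeros increase with $k$, so by \eqref{bes} the zero of $R_k$ is $j_{l,k}/2$. Hence $R_k$ is an analytic diffeomorphism of $[j_{l,k}/2,\infty)$ onto $[0,\infty)$. Put $\mu_{l,k}(r)=R_k^{-1}(r^2)$.

Near a real point the complex curve $C_l$ is also given by $r^2=R_k(\mu)$, with $R_k'\ne0$. So its projection to the $r$-axis is not critical there.
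\end{proof}

Along the graph of $\mu_{l,k}$ the rotation number is a continuous integer-valued function, and it equals $l$ at $r=0$. So $\rho=l$ on the graph. This recovers the alignment of constrictions proved in \cite{BiG}.

\subsection{Irreducibility of the complex constriction curve}

Consider the analytic curve
\[
X=\{(\mu,R)\in\cc^2:\ R\in\spec\mcj_l(\mu)\}.
\]
The {\it real sheets} $S_k=\{(\mu,R_k(\mu)):\mu\in\rr\}$ lie in its regular part. We show that $X$ is irreducible.

\smallskip
{\it Step 1. Every component of $X$ contains infinitely many real sheets.} Let $(\mu,R)\in X$ and $R\ne0$. By \eqref{pp} and Lemma \ref{jac}, the equation
\[
\ddot p+(q^2-i\dot q)p=Rp
\]
has a nonzero solution with $p(\tau+2\pi)=(-1)^lp(\tau)$. Its left-hand side is a bounded perturbation of the self-adjoint operator $d^2/d\tau^2$. So $R$ lies within distance $C(1+|\mu|)^2$ of the set $\{-n^2/4:n\in\zz\}$. Consequently, over the disc $|\mu|<K$, the curve $X$ misses the circles $|R|=(n+\frac12)^2/4$ for all integers $n\ge C'(1+K)^2$. By Lemma \ref{cov}, each component $Z$ contains a real sheet.

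Suppose that the set $I=\{k:S_k\subset Z\}$ is finite. For large $K$, the part of $Z$ over $|\mu|<K$ inside any of these circles is a branched covering of degree $|I|$; the degree is counted at $\mu=0$. So all of $Z$ over this disc lies inside the smallest circle, where $|R|=O(K^4)$.

The sum $\Pi(\mu)$ of the $R$-coordinates of the points of $Z$ over $\mu$ is therefore entire and of polynomial growth. Hence it is a polynomial. On $\rr$ it equals $\sum_{k\in I}R_k(\mu)$, which is even. Now \eqref{large} gives $\Pi(\mu)=\Pi(0)+|I|\mu^2$. This contradicts \eqref{small}, by which the coefficient of $\mu^2$ is at most $\frac23|I|$.

\smallskip
{\it Step 2. An asymptotic equation for $X$.} The function $v$ satisfies
\begin{equation}\label{sl}
z(zWv')'+RWv=0 .
\end{equation}
Let $|\arg\mu|<\pi/8$. The classical sectorial existence theorem \cite{Wasow} provides two solutions:
\begin{itemize}
\item $V$, which tends to $1$ as $z\to0$ in the sector $|\arg z|\le\pi/8$;
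\item $U$, which tends to $1$ as $z\to\infty$ in the sector $|\arg z-\pi|\le\pi/8$.
\end{itemize}
They are holomorphic in $(\mu,R)$. In each sector, the solutions not proportional to the given one grow exponentially.

Let $V_+$ and $V_-$ be the continuations of $V$ to the negative axis through the upper and the lower half-plane. The Wronskians
\[
Q_\pm(\mu,R)=zW\,(V_\pm'U-V_\pm U')
\]
do not depend on $z$. They vanish for $R=0$, since then $U=V=1$. At a point of $X$ with $R\ne0$, the entire solution is proportional to $V$, so $V_+=V_-$. Hence, for $|\arg\mu|<\pi/8$,
\begin{equation}\label{XQ}
X\subset X':=\{Q_+/R=Q_-/R\},
\end{equation}
where the quotients are extended holomorphically to $R=0$.

\begin{lemma}\label{herm}
Let $\mu_0\to+\infty$, $|\mu-\mu_0|<\sqrt{\mu_0}$, $R=\mu_0\epsilon$ and $|\epsilon|<4$. Then
\[
Q_\pm=\exp(\pm2i\mu+\Omega_\pm)\,\Theta_\pm ,
\]
where $\Omega_\pm$ and $\Theta_\pm$ are holomorphic in $(\mu,\epsilon)$ and, uniformly,
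\[
\Omega_\pm=O(\log\mu_0),\qquad \Theta_\pm\to1/\Gamma(\mp i\epsilon/2).
\]
\end{lemma}

\begin{proof}
By complex conjugation it suffices to treat $Q_+$. Consider the path
\[
z=e^{t(\zeta)},\qquad t(\zeta)=\frac{i\pi}2+2\operatorname{arcsinh}\frac{e^{i\pi/4}\zeta}2,\qquad\zeta\in\rr .
\]
On it $z-1/z=2i-\zeta^2$. It runs through the upper half-plane from $0$ to $\infty$, and its ends lie in the two sectors above. In the variable $\xi=\sqrt{\mu_0}\,\zeta$, equation \eqref{sl} becomes
\[
v_{\xi\xi}-\Big(\frac{2\mu}{\mu_0}\xi-\alpha\Big)v_\xi+\epsilon\beta v=0 ,
\]
where
\[
\alpha=\frac{lt'-t''/t'}{\sqrt{\mu_0}}=O(\mu_0^{-1/2}),\qquad \beta=t'^2=\frac i{1+i\xi^2/(4\mu_0)} .
\]
Note that $|\beta|\le1$, and that $|\beta|$ decreases in $|\xi|$.

On $\xi\ge5$ we look for $f=v_\xi/v$ as a solution of
\[
f(\xi)=\int_\xi^\infty\exp\Big(-\int_\xi^\sigma\Big(\frac{2\mu}{\mu_0}\sigma'-\alpha\Big)d\sigma'\Big)\big(f^2+\epsilon\beta\big)(\sigma)\,d\sigma .
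\]
For large $\mu_0$ the exponential factor has modulus at most $e^{-\xi(\sigma-\xi)}$. So for $|\epsilon|\le4$ the right-hand side maps the set $\{|f|\le5|\beta|/\xi\}$ to itself, and it is a contraction of this set in the supremum norm. Its fixed point $f$ is holomorphic in the parameters. The solution $\exp(-\int_\xi^\infty f)$ tends to $1$, so it equals $U$. In particular,
\[
\log U|_{\xi=5}=-\int_5^\infty f\,d\xi=O(\log\mu_0).
\]

As $\mu_0\to\infty$, the function $f$ converges locally uniformly to the fixed point of the limiting equation, in which $\mu/\mu_0=1$, $\alpha=0$ and $\beta=i$. This follows from the Arzel\`a--Ascoli theorem, dominated convergence and uniqueness of that fixed point. The limit is the logarithmic derivative of a solution of
\[
v_{\xi\xi}-2\xi v_\xi+2\nu v=0,\qquad \nu=i\epsilon/2,
\]
that grows at most polynomially at $+\infty$. Such a solution is a multiple of the Hermite function $H_\nu$. Thus $H_\nu(5)\ne0$ for $|\epsilon|\le4$, and
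\[
U/U|_{\xi=5}\to H_\nu(\xi)/H_\nu(5)\qquad\text{in }C^1[-5,5].
\]
The same argument on $\xi\le-5$ gives $\log V|_{\xi=-5}=O(\log\mu_0)$ and $V_+/V|_{\xi=-5}\to H_\nu(-\xi)/H_\nu(5)$.

Evaluate $Q_+$ at $\xi=0$, where $W=i^le^{2i\mu}$ and $z\frac d{dz}=e^{-i\pi/4}\sqrt{\mu_0}\frac d{d\xi}$. Since
\[
-2H_\nu(0)H_\nu'(0)=\frac{2^{\nu+1}\sqrt\pi}{\Gamma(-\nu)},
\]
the lemma follows once the nonvanishing factors are absorbed in $\exp\Omega_+$.
\end{proof}

{\it Step 3. For large $k$, the sheets $S_k$ and $S_{k+1}$ lie in the same component.} Take $\mu_0=j_{l,k}/2$, so that $(\mu_0,0)\in S_k$. Let $\epsilon(\sigma)$, $0\le\sigma\le1$, run counterclockwise around the circle with diameter $[0,3i]$, starting at $0$.

In the closed disc bounded by this circle, the function $\Gamma(i\epsilon/2)/\Gamma(-i\epsilon/2)$ has no zeros and exactly one pole. The pole is simple and lies at $2i$. Apply Lemma \ref{herm}, after dividing both $\Theta_\pm$ by $\epsilon$. For large $k$ and $|\mu-\mu_0|<\sqrt{\mu_0}$ we get
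\[
\frac{Q_+}{Q_-}\big(\mu,\mu_0\epsilon(\sigma)\big)=\exp\big(4i\mu+\Psi(\mu,\sigma)\big).
\]
Here $\Psi$ is holomorphic in $\mu$ and continuous in $\sigma$, and
\[
\Psi=O(\log\mu_0),\qquad \Psi(\mu,1)=\Psi(\mu,0)-2\pi i .
\]
By Cauchy's estimate, $\partial_\mu\Psi=o(1)$ for $|\mu-\mu_0|<\frac12\sqrt{\mu_0}$.

By Rouch\'e's theorem, the equation
\[
4i\mu+\Psi(\mu,\sigma)=4i\mu_0+\Psi(\mu_0,0)
\]
has a unique solution $\mu(\sigma)$ in this smaller disc. It is simple and continuous in $\sigma$, and $\mu(0)=\mu_0$. By \eqref{XQ}, the right-hand side lies in $2\pi i\zz$. So the path $(\mu(\sigma),\mu_0\epsilon(\sigma))$ lies in the regular part of $X'$. It starts on the component $Z\subset X$ that contains $S_k$, and therefore stays in $Z$.

At $\sigma=1$ the equation gives $(4i+o(1))(\mu(1)-\mu_0)=2\pi i$. Thus $2\mu(1)=j_{l,k}+\pi+o(1)$. Since $(\mu(1),0)\in X$, the number $2\mu(1)$ is a zero of $J_l$, by \eqref{bes}. The zeros of $J_l$ are real and their spacing tends to $\pi$, so $2\mu(1)=j_{l,k+1}$. Hence $S_{k+1}\subset Z$.

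\begin{proof}[Proof of Theorem \ref{t3}, statement 1)]
By Step 3, one component of $X$ contains all but finitely many real sheets. By Step 1, there is no other component.

By (K1) and Lemma \ref{jac}, $C_l$ is the double cover $r^2=R$ of $X\setminus\{\mu R=0\}$. The function $R$ is a local coordinate on $X$ at $(j_{l,1}/2,0)$. A small loop around this point interchanges the two branches of $r$, so $C_l$ is irreducible.
\end{proof}

\section{The Monotonicity Conjecture. Proof of Theorem \ref{t4}}

\subsection{Counting real zeros}

For $l>0$ and $\mu\ge0$ we regard $\Delta$ as a function of $R\in\cc$, and $\rho$ as a function of $R\ge0$. Set
\[
g(R)=\Delta-\cos\pi l,\qquad \mcv_l=\{\pm l+2k:\ k\in\zz\}.
\]
By Gronwall's inequality, $g$ is a real entire function of order at most $\frac12$. By Lemma \ref{jac} and self-adjointness, {\it all its zeros are real}. At a zero $R\ge0$ one has $\rho\in\mcv_l$. If $l\notin\zz$, the converse also holds.

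At $R=0$ one has $\rho=l$ and $g=0$. If $r>\frac l2+\mu$, both coefficients of \eqref{lin} are positive. In that case
\begin{equation}\label{big}
a,b,c,d>0,\qquad \Delta>1,\qquad \rho=0,\qquad \theta_\pm(\pi)\in(0,\pi).
\end{equation}
Let $R^*=R^*(l,\mu)$ be the largest $R\ge0$ with $\rho=l$. The function $\rho$ is not locally constant at $R^*$, so $|\Delta|\le1$ there. Hence $g(R^*)=0$.

\begin{lemma}\label{count}
Let $\nu\in\mcv_l\setminus\{l\}$. The number of zeros $R>0$ of $g$ with $\rho=\nu$, counted with multiplicity, equals the number of integers $k\in(0,l)$ with $|l-2k|=\nu$.

In particular, for $l\notin\zz$ the function $\rho$ takes each value in $\mcv_l\setminus\{l\}$ at most once, and takes no value in $\mcv_l$ greater than $l$.
\end{lemma}

\begin{proof}
For bounded $\mu$ these zeros stay away from $\infty$, by \eqref{big}. They also stay away from $0$, where $\rho=l$. As $\mu$ varies, the zeros of $g$ move continuously and remain real. The value of $\rho$ at a moving zero is constant, since $\mcv_l$ is discrete. So the number in question does not depend on $\mu$.

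For $\mu=0$ one has $\Delta=\cos(\pi\sqrt{l^2-4R})$. The positive zeros of $g$, listed with multiplicity, are then the numbers $k(l-k)$ with $0<k<l$. At these zeros $\rho=|l-2k|$.
\end{proof}

\begin{proposition}\label{mono}
Let $s\in\zz$ and $0\le s<l$. The function $h_{0,-}$ has no zeros in $R>R^*$. Each of the other functions $h_{s,\pm}$ has exactly one zero there, and $\partial_rh_{s,\pm}<0$ at it.
\end{proposition}

\begin{proof}
All zeros are counted with multiplicity on the interval $(R^*,\infty)$. Let $n=\lceil l\rceil-1$. By Lemma \ref{count}, $g$ has at most $n$ zeros.

We now use Laguerre's classical argument. By Hadamard's theorem, $g'/g=\sum_j(R-\zeta_j)^{-1}$, where the $\zeta_j$ are the zeros of $g$. Since they are real, $g'/g$ has negative derivative between them and is positive to the right of the last one. Because $g(R^*)=0$, the function $g'$ has as many zeros as $g$, so at most $n$. By Rolle's theorem, each of $\Delta-1$ and $\Delta+1$ has at most $n+1$ zeros.

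By \eqref{TM} and \eqref{tab}, the number of zeros of $\Delta-1$ is the total number of zeros of the $h_{s,\pm}$ with $s$ even. The same holds for $\Delta+1$ and odd $s$.

For $0\le s\le n$, the function $h_{s,\pm}$ is positive at $R^*$, where $\rho=l>s$. By \eqref{big} it is negative for large $R$, except for $h_{0,-}$, which is positive. So $h_{0,-}$ has an even number of zeros, and each of the other $2n+1$ functions has an odd number.

Of these $2n+1$ functions, $n+1$ have one parity of $s$ and $n$ have the other. Two additional zeros of any function would exceed the bound $n+1$. Hence $h_{0,-}$ has no zeros. Each of the others has a single simple zero, at which it passes from positive to negative values.
\end{proof}

\begin{lemma}\label{ray}
(a) If $l\in\nn$, then $\rho\le l$ for all $R\ge0$, with equality exactly for $R\le R^*$.

(b) If $s\in\zz_{\ge0}$, $l\ge s+1$ and $R\le R^*$, then $\rho>s$.
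\end{lemma}

\begin{proof}
(a) For the parameter $l-\varepsilon$, the value $l+\varepsilon\in\mcv_{l-\varepsilon}$ is never taken, by Lemma \ref{count}. So $\rho<l+\varepsilon$ for this parameter. Letting $\varepsilon\to0$ gives $\rho\le l$.

Suppose that $\rho<l$ at some $R<R^*(l,\mu)$. Pass to the parameter $l+\varepsilon$, with $\varepsilon>0$ small. Then $\rho$ is greater than $l-\varepsilon$ at $0$ and at $R^*(l,\mu)$, and smaller at $R$. So the value $l-\varepsilon\in\mcv_{l+\varepsilon}$ is taken twice, contrary to Lemma \ref{count}.

(b) For $l\in\nn$ this follows from (a). Otherwise, $\nu=2\lfloor l\rfloor-l$ lies in $\mcv_l\cap(s,l)$. If $\rho\le s$ somewhere on $[0,R^*]$, then $\nu$ is taken twice, which is impossible.
\end{proof}

\subsection{The lowest point of the axis in a phase-lock area}

Let $l\in\nn$ and $\mu>0$. Let $\mcb_l$ be the upper bidiagonal $l\times l$-matrix with diagonal entries $\mu$ and superdiagonal entries $-e_j$, where $e_j=\sqrt{j(l-j)}$. Put
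\[
r_l(\mu)=\|\mcb_l^{-1}\|^{-1}.
\]
The Jacobi matrix $\mcb_l^{T}\mcb_l$ has diagonal entries $\mu^2+e_{j-1}^2$ and off-diagonal products $\mu^2e_j^2$. Hence it is similar to $\mu^2-H_l$, where $H_l$ is the matrix of \cite{BT13,GN} that defines the spectral curve. Its least eigenvalue is $r_l^2$. So \cite[theorem 1.17, proposition 4.3]{GN} gives the following.

\smallskip\noindent
{\bf (K2)} {\it There is exactly one $r>0$ for which $(l,\mu)$ lies in $\partial L_l$ and is not a constriction. It is $r=r_l(\mu)$.}

\begin{lemma}\label{low}
The function $r_l$ is an increasing analytic diffeomorphism of $(0,\infty)$. One has $r_{l+1}\le r_l$ and $R^*(l,\mu)=r_l(\mu)^2$.
\end{lemma}

\begin{proof}
Analyticity holds because the eigenvalues of a Jacobi matrix are simple. The matrix $\mu\mcb_l^{-1}$ is upper triangular, with ones on the diagonal and entries $\mu^{i-j}e_i\cdots e_{j-1}$ for $i<j$. These entries are non-negative, non-increasing in $\mu$ and non-decreasing in $l$. The norm of a non-negative matrix is monotone in its entries, and is at least the norm of any submatrix.

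It follows that $r_{l+1}\le r_l\le\mu$ and that $r_l/\mu$ is non-decreasing. Hence $r_l'\ge r_l/\mu>0$, and $r_l$ maps $(0,\infty)$ onto itself.

The value $R^*\ge r_l^2$ corresponds to a point of $\partial L_l$. So it is either $r_l^2$ or a constriction, and in the second case $R^*\le R_1(l,\mu)$. For small $\mu$ one has $R_1(l,\mu)<0<r_l^2$. By (K2), $R_1(l,\mu)$ never equals $r_l^2$. Therefore $R_1(l,\mu)<r_l^2$ for all $\mu>0$, and the second case cannot occur.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

{\it Statement 1).} Let $l=l_{s,\pm}(\mu,r)\ge s+1$. At this point $\rho=s$, so $R>R^*(l,\mu)$ by Lemma \ref{ray}(b). By Proposition \ref{mono},
\[
\partial_rl_{s,\pm}=-\partial_rh_{s,\pm}/\partial_lh_{s,\pm}>0 .
\]

{\it Statement 2).} The assertion on $\mcp_s$ follows from (K2) and Lemma \ref{low}. Let $r>r_s(\mu)$. By Lemma \ref{ray}(a), $\rho(s,\mu,r)<s$, so $l=l_{s,\pm}(\mu,r)>s$. In view of statement 1), we may assume $s<l<s+1$. By Proposition \ref{mono} it suffices to prove that $R^*(l,\mu)\le r_s(\mu)^2$.

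We may assume $R^*(l,\mu)>0$. By Lemma \ref{jac}, it then equals $R_k(l,\mu)$ or $R_k(-l,\mu)$ for some $k$. Move $l$ to $s$ in the first case and to $s+1$ in the second. By \eqref{der} the eigenvalue increases, so it remains a positive zero of $g$.

Along the way $\rho\in\mcv_l$. The functions $\pm l+2j$, $j\in\zz$, have disjoint graphs over $(s,s+1)$. By continuity, the equality $\rho=l$ therefore persists up to the endpoint. Hence, by Lemma \ref{low},
\[
R^*(l,\mu)\le\max\{R^*(s,\mu),R^*(s+1,\mu)\}=r_s(\mu)^2 .
\]

{\it Statement 3).} Suppose that $(l,\mu_0)\in\partial L_{s,\pm}$ is a left-moving tangency for $r=r_0$. By Lemma \ref{ray}(a), $s\le l$.

First let $s<l$. The curve $\partial L_{s,\pm}$ is not the axis $\Lambda_l$, because the points of $\Lambda_l$ with large $\mu$ have $\rho=l$, by Lemmas \ref{ray} and \ref{low}. By analyticity, $l_{s,\pm}(\mu,r_0)>l$ for all $\mu\ne\mu_0$ close to $\mu_0$. On the other hand, statement 1) gives $l_{s,\pm}(\mu_0,r)<l$ for $r<r_0$ close to $r_0$. So for these $r$ the curve crosses the axis near $\mu_0$, which is a contradiction.

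Now let $s=l$. The point is either a constriction or $\mcp_l$. A constriction persists along a graph $\mu=\mu_{l,k}(r)$, by Theorem \ref{t3}, and this graph lies in both $\partial L_{l,+}$ and $\partial L_{l,-}$. The point $\mcp_l$ persists along the graph $\mu=r_l^{-1}(r)$. It lies in exactly one of the two boundary curves, which by continuity is the same for all $r$. In both cases the intersection with the axis survives for $r<r_0$, again a contradiction. \qed

\section{Some open problems}

Questions 2 and 3 of \cite{GN}, on covering properties and complex ramification loci, are not settled here. Theorem \ref{t3} only excludes real critical points in Question 2.

Theorem \ref{t1} describes the sections of the four surfaces by all the planes $r=\mathrm{const}$. It would be interesting to know whether their sections by the planes $\mu=\mathrm{const}\ne0$ and $l=\mathrm{const}\notin\zz$ are also irreducible.

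\end{document}
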